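\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\se}{\mathsf{e}}
\DeclareMathOperator{\cluster}{Cluster}
\DeclareMathOperator{\sgn}{sgn}

\title{Denseness of $g$-vector cones from weighted orbifolds via generic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yurikusa's theorem on the $g$-vector cones of a cluster algebra of rank $n$ from a weighted orbifold: their union is dense in $\bR^n$, or in an explicit half space if the orbifold has empty boundary and exactly one puncture. More precisely, we show that the cones cover every point of this region whose coordinates are linearly independent over $\bQ$. The proof rests on a pigeonhole argument and an alternating sum, and uses no Dehn twists.
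\end{abstract}
\maketitle

\section{Introduction}

A skew-symmetrizable $n\times n$ integer matrix $B$ determines a cluster algebra $\cA(B)$ with principal coefficients \cite{FZ02,FZ07}. Its cluster variables are homogeneous for a natural $\bZ^n$-grading, and their degrees are called $g$-vectors. The $g$-vectors of a cluster $\bx\in\cluster B$ span the \emph{$g$-vector cone} $C(\bx)\subseteq\bR^n$. These cones, or their analogues in representation theory, are known to have dense union for several classes, including
\begin{itemize}
\item cluster algebras of finite and affine type \cite{FZ03,RS18};
\item cluster algebras from marked surfaces, other than once-punctured closed ones \cite{Y20};
\item tame algebras \cite{PY23} and complete special biserial algebras \cite{A22,AY23}.
\end{itemize}

Felikson, Shapiro and Tumarkin \cite{FeST12} attached a matrix $B_T$ to each tagged triangulation $T$ of a weighted orbifold $\cO^w$. Our aim is a simpler proof of the following theorem of Yurikusa. We call an orbifold \emph{once-punctured closed} if it has empty boundary and exactly one puncture.

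\begin{theorem}[{cf.\ \cite[Theorem 1.1]{Y23}}]\label{thm:main}
Let $T$ be a tagged triangulation of a weighted orbifold $\cO^w$. The closure of $\bigcup_{\bx\in\cluster B_T}C(\bx)$ is $\bR^T$, unless $\cO^w$ is once-punctured closed. In that case it is the half space
\[
\Bigl\{a\in\bR^T\Bigm|\sum_{\delta\in T\setminus T_2}a_\delta+\frac12\sum_{\delta\in T_2}a_\delta\ge0\Bigr\},
\]
where $T_2$ consists of the pending arcs of $T$ of weight $2$.
\end{theorem}

In \cite{Y23} the factor $\frac12$ is attached to the pending arcs of weight $\frac12$. For the matrices and $g$-vectors used there and here, that weight has to be $2$ (see Example \ref{ex:weights}). The printed formula is the right one for $-B_T^{\top}$. This is the matrix of $T$ on $\cO^{1/w}$, so Theorem \ref{thm:main} covers both conventions.

We deduce Theorem \ref{thm:main} from a stronger statement that does not involve the weights. Each flip gives a piecewise linear map, which records the change of shear coordinates (Subsection \ref{subsec:lam}). Let $U_T\subseteq\bR^T$ be the set of vectors that some sequence of flips starting at $T$ sends into the nonnegative orthant. Call a vector \emph{generic} if its coordinates are linearly independent over $\bQ$.

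\begin{theorem}\label{thm:generic}
Let $T$ be a tagged triangulation of an orbifold $\cO$.
\begin{enumerate}
\item If $\cO$ is not once-punctured closed, then $U_T$ contains every generic vector.
\item If $\cO$ is once-punctured closed, then $U_T$ lies in the half space $\sum_{\delta\in T}v_\delta\ge0$ and contains every generic vector of this half space.
\end{enumerate}
\end{theorem}

In particular, the part of the closure in Theorem \ref{thm:main} that the cones miss has Lebesgue measure zero.

The proofs in \cite{Y20,Y23} start from an integer vector and construct cones that converge to it. We start from a generic vector $v$ and look at the laminations with shear coordinates $\lfloor Nv\rfloor$. Along a subsequence, some non-closed curves occur in all of them, and the other non-closed curves have total multiplicity $o(N)$. The signs that make up shear coordinates alternate along each curve. This forces a rational linear relation on $v$, unless the persistent curves already determine a triangulation. The argument needs neither the asymptotics of Dehn twists nor the separate treatment of exceptional and semi-closed laminates in \cite{Y23}. The same alternation of signs also gives the half space.

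The closest precedent for this strategy is the work of Asai \cite[Corollary 1.2]{A22}. Using $\tau$-tilting reduction, he confined the complement of the $g$-vector cones of a complete special biserial algebra to countably many hyperplanes, and our relation \eqref{eq:relation} is an analogue of his hyperplanes. Coordinate sums of spiralling curves were computed in \cite[Proposition 2.15]{Y20}; see also \cite{FG16} for the once-punctured torus. Describing cones by piecewise linear maps goes back to \cite{FG16,Re14}, and replacing orbifold points by punctures to \cite{FeST12}.

Section \ref{sec:orb} proves Theorem \ref{thm:generic}, and Section \ref{sec:cluster} derives Theorem \ref{thm:main}. Beyond the basic theory of triangulations and their matrices \cite{FeST12,FoST08}, we quote three standard results: Theorems \ref{thm:flip}, \ref{thm:FT} and \ref{thm:NZ}. No result of \cite{A22,Y20,Y23} is used.

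\section{Generic vectors and tagged triangulations of an orbifold}\label{sec:orb}

\subsection{Orbifolds}

We use the language of marked surfaces from \cite{FoST08}. An \emph{orbifold} $\cO=(S,M,Q)$ is a connected marked surface $(S,M)$ with a finite set $Q\subset S\setminus(M\cup\partial S)$ of \emph{orbifold points}. Declaring these points to be punctures gives a marked surface $\Sigma=(S,M\sqcup Q)$, on which all our curves live. As usual, $\Sigma$ may not be a sphere with at most three punctures, a monogon with at most one puncture, or an unpunctured digon or triangle.

A self-folded triangle consists of a \emph{loop} and a \emph{radius}, which ends at the \emph{enclosed} puncture. Every tagged triangulation of $\Sigma$ comes from a pair $(\Delta,P)$, where $\Delta$ is an ideal triangulation and $P$ is a set of punctures. Namely, replace the loop of each self-folded triangle by a copy of its radius notched at the enclosed puncture, and then change all tags at $P$. The tagged arcs are thus indexed by $\Delta$, and the associated matrix is the signed adjacency matrix of $\Delta$. It is skew-symmetric, and a radius has the same row and column as its loop.

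Call $\Delta$ \emph{admissible} if every $q\in Q$ is enclosed by a self-folded triangle. The \emph{tagged triangulations $T$ of $\cO$} are obtained from the tagged triangulations $\hat T=(\Delta,P)$ with $\Delta$ admissible and $P\subseteq M$, by merging the two tagged arcs at each $q\in Q$ into one \emph{pending arc}. We index a pending arc by its loop, so that $T$ is indexed by $\Delta$ without the radii at $Q$. Every arc of $T$ can be flipped. The flip at a non-pending arc is a flip of $\hat T$. The flip at a pending arc joins $q$ to the other corner of the surrounding digon, which amounts to flipping the two merged arcs of $\hat T$ in succession. A new arc inherits the index of the arc it replaces.

\begin{theorem}[{\cite[Theorem 4.2]{FeST12}, \cite[Proposition 7.10]{FoST08}}]\label{thm:flip}
Flips connect all tagged triangulations of $\cO$, unless $\cO$ is once-punctured closed. In that case there are two classes under flips, given by $P=\emptyset$ and $P=M$.
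\end{theorem}

\subsection{Laminations and their shear coordinates}\label{subsec:lam}

We follow \cite[Chapters 12 and 13]{FT18}. A \emph{laminate} is a simple curve on $\Sigma$, up to isotopy, which is either closed or has each end at an unmarked boundary point or spiralling into a puncture. Three kinds of curves are excluded: closed curves bounding a disk with at most one puncture, curves isotopic to a piece of $\partial S$ with at most one marked point, and curves that spiral into one puncture at both ends and enclose nothing else. A \emph{lamination} $L$ is a finite multiset of pairwise disjoint laminates. All its spirals at a given puncture have the same direction. Reversing the spirals at the punctures in a set $P$ gives a lamination $L^P$.

For an ideal arc $\gamma$, let $\se(\gamma)$ be the laminate that follows $\gamma$ and, on approaching either endpoint, circles it clockwise: forever at a puncture, and until it reaches $\partial S$ otherwise. Here $\gamma$ may be the loop of a self-folded triangle. Undoing the circling shows that each non-closed laminate without counterclockwise spirals is $\se(\gamma)$ for a unique $\gamma$, since the excluded curves are exactly those that would give a contractible arc or a boundary segment. This operation takes place near the marked points and $\partial S$, and turns disjoint laminates into non-crossing curves.

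Let $\Delta$ be an ideal triangulation and $\ell$ a laminate in minimal position with respect to it. Each time $\ell$ passes through a triangle, it cuts off one corner. We say that it \emph{turns left} or \emph{right} according to the side on which that corner lies. A \emph{switch} is a crossing of $\ell$ with an arc of $\Delta$ at which the direction of turning changes. Its sign is $+1$ for a change from left to right and $-1$ otherwise; this does not depend on the orientation of $\ell$. There are finitely many switches, and clearly
\begin{equation}\label{eq:alt}
\text{the signs of the switches alternate along $\ell$.}
\end{equation}
If $\gamma\in\Delta$ is not a radius, the \emph{shear coordinate} $s_\gamma(\ell)$ is the sum of the signs of the switches on $\gamma$. For a radius $\rho$ with loop $\lambda$ and enclosed puncture $p$, put $s_\rho(\ell)=s_\lambda(\ell^{\{p\}})$. Extend these functions additively to laminations, and for $\hat T=(\Delta,P)$ put
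\[
s_{\hat T}(L)=\bigl(s_\gamma(L^P)\bigr)_{\gamma\in\Delta}.
\]
These are the negatives of the coordinates in \cite{FT18}.

For an $n\times n$ integer matrix $B=(b_{ij})$ and an index $k$, define $\eta^B_k\colon\bR^n\to\bR^n$ by
\begin{equation}\label{eq:eta}
\eta^B_k(v)_k=-v_k,\qquad \eta^B_k(v)_i=v_i+\max\bigl(\sgn(v_k)\,b_{ik},\,0\bigr)\,v_k\quad(i\ne k).
\end{equation}
This is a homeomorphism, given on each half space $\pm v_k\ge0$ by a matrix in $\mathrm{GL}_n(\bZ)$. Hence it commutes with positive scalars and preserves genericity.

\begin{theorem}[{\cite[Theorems 13.5 and 13.6]{FT18}}]\label{thm:FT}
Let $\hat T$ be any tagged triangulation of $\Sigma$, with matrix $\hat B$. Then $s_{\hat T}$ is a bijection from the set of laminations to $\bZ^{\hat T}$. The flip at $k$ changes $s_{\hat T}(L)$ into $\eta_k^{\hat B}(s_{\hat T}(L))$.
\end{theorem}

Now let $T$ be a tagged triangulation of $\cO$. Write $s_T(L)$ for the restriction of $s_{\hat T}(L)$ to the index set of $T$. Let $E_T$ be the matrix obtained by restricting $\hat B$ to this index set and doubling the columns of the pending arcs. Call a lamination \emph{admissible} if it has no spirals at $Q$.

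\begin{lemma}\label{lem:fold}
The map $s_T$ is a bijection from the set of admissible laminations to $\bZ^T$. For admissible $L$, the flip at $k\in T$ changes $s_T(L)$ into $\eta_k^{E_T}(s_T(L))$.
\end{lemma}

\begin{proof}
Reversing the spirals at $q\in Q$ exchanges the two coordinates of $s_{\hat T}(L)$ at $q$. It fixes the others, because it alters $L$ only inside the self-folded triangle. By Theorem \ref{thm:FT}, these two coordinates agree if and only if $L^{\{q\}}=L$, that is, $L$ has no spiral at $q$. This gives the bijection.

For a non-pending $k$, the second claim is part of Theorem \ref{thm:FT}. If $k$ arises by merging $k'$ and $k''$, then $\hat b_{k'k''}=0$. So the flip at $k'$ changes neither the $k''$-coordinate nor the $k''$-column, and the two flips add the same term in \eqref{eq:eta}.
\end{proof}

The maps $\eta_k^{E_T}$, composed along sequences of flips, are the ones that define the set $U_T$ of Theorem \ref{thm:generic}.

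\subsection{Counting switches}

We write $\|\cdot\|$ for the sum of the absolute values of the coordinates. The first observation is well known.

\begin{lemma}\label{lem:norm}
Every lamination $L$ satisfies $\|s_T(L)\|=\sum_{\ell\in L}\|s_T(\ell)\|$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Delta$ be an arc other than a radius. Two strands with switches of opposite signs on $\gamma$ would join the two pairs of opposite sides of the quadrilateral around $\gamma$, so they would meet. Hence there is no cancellation in $\sum_{\ell\in L}s_\gamma(\ell)$. Every coordinate of $s_T(L)$ is such a sum for some lamination $L^P$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $\Delta$ be an ideal triangulation of $\Sigma$ and $A\subseteq\Delta$. Let $J$ be the set of arcs in $\Delta\setminus A$ that are not radii, and put $\sigma=\sum_{\delta\in J}s_\delta$.
\begin{enumerate}
\item If $\gamma\in\Delta$, then $s_\delta(\se(\gamma))\ge0$ for all $\delta\in\Delta$. If $\gamma\in A$, then $\sigma(\se(\gamma))=0$.
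\item If $\ell$ is a closed laminate that crosses no arc of $A$, then $\sigma(\ell)=0$.
\item If $\gamma$ is an ideal arc that crosses no arc of $A$, then $|\sigma(\se(\gamma))|\le5$.
\item Suppose that $\cO$ is once-punctured closed, $\Delta$ and $\ell$ are admissible, and $A=\emptyset$. Then $\sigma(\ell)=1$ if $\ell$ has clockwise spirals, and $\sigma(\ell)=-1$ if it has counterclockwise spirals.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The laminate $\se(\gamma)$ turns left until it crosses the middle of $\gamma$, and right afterwards. Its only switch is therefore a positive one on $\gamma$. It remains to consider a radius $\rho$, with loop $\lambda$ and enclosed puncture $p$. If $\gamma\ne\rho$, then $\se(\gamma)$ has no spiral at $p$, so $s_\rho(\se(\gamma))=s_\lambda(\se(\gamma))\ge0$. The laminate $\se(\rho)^{\{p\}}$, oriented towards $p$, turns left until its last crossing with $\lambda$, so $s_\rho(\se(\rho))\ge0$ too.

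For the other parts, note that $\sigma$ adds up the signs of all switches except those on $A$ and on radii. At a switch on a radius, one of the two adjacent segments goes round the enclosed puncture $p$, from the radius to the radius. Continue this segment from its endpoint nearer to $p$. Since the laminate cannot cross itself, it keeps going round $p$ forever. Thus
\begin{equation}\label{eq:radius}
\text{each switch on a radius is the start of an end that spirals into the enclosed puncture.}
\end{equation}

(2) By \eqref{eq:radius}, all switches of $\ell$ lie on $J$. Their signs add up to $0$ by \eqref{eq:alt}.

(3) We may assume $\gamma\notin\Delta$, as otherwise there is only one switch. Then $\se(\gamma)$ consists of a middle part, which crosses the same arcs as $\gamma$, and two tails circling the endpoints of $\gamma$. The direction of turning is constant along a tail, so among its crossings only the one next to the middle part can be a switch. Hence at most two switches lie on $A$. At most two lie on radii by \eqref{eq:radius}. The signs of all switches add up to $0$ or $\pm1$ by \eqref{eq:alt}, and the bound follows.

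(4) Here the enclosed punctures are exactly the points of $Q$, so all switches lie on $J$ by \eqref{eq:radius}. If the spirals are clockwise, then $\ell$ begins with left turns and ends with right turns, and $\sigma(\ell)=1$ by \eqref{eq:alt}. The other case is the mirror image.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}

Suppose first that $\cO$ is once-punctured closed. Changing all tags at the puncture commutes with flips and does not affect the matrices, so we may assume that $T$ has $P=\emptyset$. By Lemma \ref{lem:sum}(2) and (4) with $A=\emptyset$, every admissible lamination $L$ satisfies
\begin{equation}\label{eq:total}
\sum_{\delta\in T}s_T(L)_\delta=\#\{\ell\in L\text{ with clockwise spirals}\}-\#\{\ell\in L\text{ with counterclockwise spirals}\}.
\end{equation}
The same formula holds for every triangulation reached from $T$ by flips. By Lemma \ref{lem:fold}, flips therefore preserve the coordinate sum of integer vectors. By homogeneity and continuity, they preserve it for all vectors. Thus $U_T$ lies in the stated half space.

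Now let $\cO$ be arbitrary and let $v\in\bR^T$ be generic, with $\sum_\delta v_\delta>0$ if $\cO$ is once-punctured closed. We have to show that $v\in U_T$. For $N\ge1$, let $L_N$ be the admissible lamination with $s_T(L_N)=\lfloor Nv\rfloor$, where each coordinate is rounded down.

\smallskip\noindent\emph{Step 1: the persistent arcs.}
After passing to a subsequence, the set $P\subseteq M$ of punctures at which $L_N$ has counterclockwise spirals does not depend on $N$. The non-closed laminates of $L_N^P$ are then copies of the $\se(\gamma)$, where $\gamma$ runs over a set $A_N$ of pairwise non-crossing ideal arcs with endpoints in $M$. The sizes of such sets are bounded. So we can choose a largest set $A$, possibly empty, that is contained in infinitely many $A_N$. We keep only those $N$ with $A\subseteq A_N$. By maximality, each arc outside $A$ belongs to only finitely many of the remaining $A_N$.

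Let $r_N$ be the number of laminates $\se(\gamma)$ in $L_N^P$ with $\gamma\notin A$, counted with multiplicity, and fix $R>0$. Since $s_T$ is injective, only finitely many admissible laminates satisfy $\|s_T(\ell)\|\le R$. For large $N$, none of them is among the $r_N$ corresponding laminates of $L_N$. Lemma \ref{lem:norm} then gives $R\,r_N\le\|\lfloor Nv\rfloor\|$. As $R$ is arbitrary, $r_N/N\to0$.

\smallskip\noindent\emph{Step 2: a triangulation containing them.}
For each $q\in Q$ in turn, add to $A$ an arc from $q$ to $M$ that crosses none of the arcs already present, together with the loop running closely around it. Such an arc exists because the complementary region containing $q$ has a point of $M$ in its closure. Complete the result to an ideal triangulation $\Delta$. It is admissible, so $(\Delta,P)$ defines a tagged triangulation $T'$ of $\cO$. The symbol $A$ continues to denote the set from Step 1.

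If $\cO$ is once-punctured closed, then $\lfloor Nv\rfloor$ has positive coordinate sum for large $N$, and so $P=\emptyset$ by \eqref{eq:total}. In every case, Theorem \ref{thm:flip} gives a sequence of flips from $T$ to $T'$. It sends $v$ to a generic vector $v'$. By Lemma \ref{lem:fold} it sends $\lfloor Nv\rfloor$ to $s_{T'}(L_N)$. Homogeneity and continuity give
\begin{equation}\label{eq:limit}
v'_\delta=\lim_{N}\frac{s_\delta(L_N^P)}{N}\qquad(\delta\in T'),
\end{equation}
where $s_\delta$ is taken with respect to $\Delta$.

\smallskip\noindent\emph{Step 3: the linear relation.}
Define $J$ and $\sigma$ from $A\subseteq\Delta$ as in Lemma \ref{lem:sum}. Neither the closed laminates of $L_N^P$ nor the arcs of $A_N$ cross $A$. Parts (1)--(3) of that lemma therefore give $|\sigma(L_N^P)|\le5r_N$. Dividing by $N$ and passing to the limit, we obtain
\begin{equation}\label{eq:relation}
\sum_{\delta\in J}v'_\delta=0.
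\end{equation}
Since $v'$ is generic, $J$ is empty. This means that $A$ cuts $\Sigma$ into triangles and once-punctured monogons. These pieces contain no closed laminate and no ideal arc outside $\Delta$. Thus every laminate of $L_N^P$ is $\se(\gamma)$ for some $\gamma\in\Delta$. By Lemma \ref{lem:sum}(1) and \eqref{eq:limit}, all coordinates of $v'$ are nonnegative, and so $v\in U_T$.\qed

\section{Denseness of $g$-vector cones}\label{sec:cluster}

\subsection{Cluster algebras}

We use the conventions of \cite{FZ07}. Let $x_1,\dots,x_n$ be the initial cluster variables of $\cA(B)$ and $y_1,\dots,y_n$ its coefficients. The $g$-vectors are the degrees of the cluster variables when $\deg x_i$ is the $i$th unit vector and $\deg y_j$ is minus the $j$th column of $B$.

\begin{theorem}[{\cite[Proposition 4.2]{NZ12}}]\label{thm:NZ}
The $g$-vectors of a cluster lie in a common closed orthant. If the initial seed is replaced by its mutation at $k$, then each $g$-vector $g$ is replaced by $\eta_k^B(g)$.
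\end{theorem}

In \cite{NZ12} this is deduced from the sign-coherence of $c$-vectors, which was proved for orbifolds in \cite[Section 14]{FeST12} and in general in \cite{GHKK18}.

Suppose that the cluster $\bx$ is reached by mutations at $k_1,\dots,k_r$, through the matrices $B=B_0,B_1,\dots,B_r$. Move the initial seed along this path. By Theorem \ref{thm:NZ}, the map \eqref{eq:eta} at each step is linear on the current cone of $\bx$ and sends it onto the next one. At the end $\bx$ is the initial cluster, whose cone is the nonnegative orthant. Therefore
\begin{equation}\label{eq:cone}
C(\bx)=\bigl(\eta_{k_r}^{B_{r-1}}\circ\dots\circ\eta_{k_1}^{B_0}\bigr)^{-1}\bigl(\bR_{\ge0}^n\bigr).
\end{equation}

\subsection{Cluster algebras from weighted orbifolds}

A \emph{weighted orbifold} $\cO^w$ is an orbifold with a function $w\colon Q\to\{\frac12,2\}$, and a pending arc has the weight of its orbifold point. The matrix $B_T$ of \cite{FeST12} is obtained by restricting $\hat B$ to the index set of $T$, doubling the columns of the pending arcs of weight $\frac12$, and doubling the rows of those of weight $2$.\footnote{Two of the matrices tabulated in \cite{Y23} show $\pm1$ between two pending arcs of weight $2$. The entry is $\pm2$, as in the corresponding matrices of \cite{FeST12}.} In other words,
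\[
B_T=DE_TD^{-1},
\]
where $D$ is the diagonal matrix with entry $2$ on $T_2$ and $1$ elsewhere. The flip of $T$ at $k$ mutates $B_T$ at $k$ \cite{FeST12}, and it leaves $D$ unchanged.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:eta} we have $\eta_k^{B_T}=D\circ\eta_k^{E_T}\circ D^{-1}$, and likewise for every triangulation reached from $T$ by flips. Hence \eqref{eq:cone} gives
\[
\bigcup_{\bx\in\cluster B_T}C(\bx)=D(U_T).
\]
Generic vectors form the complement of countably many hyperplanes, so they are dense. Moreover, $D$ maps the half space $\sum_\delta v_\delta\ge0$ onto the half space of Theorem \ref{thm:main}. Theorem \ref{thm:generic} now gives both assertions.
\end{proof}

Since $D$ preserves genericity, the proof also shows that every generic point of the closure lies in a $g$-vector cone. We close with an example showing which weight carries the factor $\frac12$.

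\begin{example}\label{ex:weights}
Take a sphere with one puncture and three orbifold points of weights $\frac12,\frac12,2$, and let $T$ consist of three pending arcs. With a suitable numbering,
\[
E_T=\begin{bmatrix}0&2&-2\\-2&0&2\\2&-2&0\end{bmatrix},\qquad
D=\begin{bmatrix}1&0&0\\0&1&0\\0&0&2\end{bmatrix},\qquad
B_T=\begin{bmatrix}0&2&-1\\-2&0&1\\4&-4&0\end{bmatrix},
\]
and this $B_T$ is also the matrix listed in \cite{Y23}. By Theorem \ref{thm:main}, the cones are dense in the half space $a_1+a_2+\frac12a_3\ge0$. Mutation at $3$ produces the cluster variable $(x_1+x_2y_3)/x_3$, with $g$-vector $(1,0,-1)$. This vector violates the inequality $\frac12a_1+\frac12a_2+a_3\ge0$, which is the one obtained by attaching the factor $\frac12$ to the arcs of weight $\frac12$. The shear coordinates of \cite{Y23} compute $g$-vectors only after $w$ is replaced by $1/w$ \cite[Lemma 8.6]{FeT17}, and this accounts for the difference.
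\end{example}

\end{document}
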